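\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\cT{\mathcal{T}}
\newcommand\cM{\mathcal{M}}
\newcommand\cC{\mathcal{C}}
\newcommand\cK{\mathcal{K}}
\newcommand\sA{\mathscr{A}}
\newcommand\sB{\mathscr{B}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bn{\mathbf{n}}
\newcommand\one{\mathbf{1}}
\newcommand\ol{\overline}
\newcommand\wt{\widetilde}
\newcommand\eps{\epsilon}
\DeclareMathOperator\arsinh{arsinh}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\spn{span}
\DeclareMathOperator\pr{pr}
\newcommand\step[2]{\medskip\noindent{\sc Step #1:} {\it #2}\smallskip\par\noindent\ignorespaces}
\newcommand\defend{\null\hfill$\triangle$}

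\begin{document}

\title{Moduli spaces of trees of spaces realize the higher associahedra as polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a rooted plane tree $\cT$ of any depth $n$, we construct a compactified moduli space $\ol\cM(\cT)$, stratified by the categorical $n$-associahedron, which for $n=2$ is Bottman's space of witch curves. We give an explicit stratified homeomorphism from $\ol\cM(\cT)$ to a convex polytope, and prove that the forgetful map is a trivial fiber bundle. As a map of manifolds with generalized corners, the forgetful map is the nonnegative part of a morphism of complete toric varieties. These varieties can be chosen projective for $n\le2$, but not in general for any $n\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{B2}, Bottman compactified the moduli space of $r$ vertical lines in the plane, the $i$-th of which carries $n_i$ marked points. He proved that the resulting space $\ol{2\cM}_\bn$ of \textbf{witch curves} is compact, metrizable, and stratified by the 2-associahedron $W_\bn$ of \cite{B1}, and that forgetting the points is a continuous map to $\ol\cM_r$. Backman--Bottman--Poliakova \cite{BBP1} later attached a poset $\cK(\cT)$, the \textbf{categorical $n$-associahedron}, to every rooted plane tree $\cT$ of depth $n$. It is meant to index the degenerations of \textbf{trees of spaces}: parallel hyperplanes in $\bR^n$, each containing parallel subspaces of codimension two, and so on down to points, with incidences prescribed by $\cT$. Witch curves correspond to the tree $\cT_\bn$ whose root has $r$ children, the $i$-th of which has $n_i$ children.

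We construct the compactification in every depth and determine its global structure. Write $\pi\cT$ for the tree obtained by deleting the vertices of depth $n$.

\begin{theorem}\label{thm:main}
Let $\cT$ be a rooted plane tree of depth $n$ with at least $n+1$ edges. The moduli space of trees of spaces of type $\cT$ has a metrizable compactification $\ol\cM(\cT)$, which is a manifold with generalized corners stratified by $\cK(\cT)$. As stratified spaces, $\ol\cM(\cT_\bn)=\ol{2\cM}_\bn$. Moreover:
\begin{itemize}
\item[] {\sc(polytope)} The formulas \eqref{eq:L} and \eqref{eq:moment} define a homeomorphism from $\ol\cM(\cT)$ to a convex polytope, which maps each stratum real-analytically and diffeomorphically onto an open face.
\item[] {\sc(bundle)} The forgetful map $\ol\cM(\cT)\to\ol\cM(\pi\cT)$ is a trivial topological fiber bundle, whose fiber is a convex polytope.
\item[] {\sc(toric)} Up to diffeomorphism of source and target, the forgetful map is the nonnegative part of a toric morphism between complete toric varieties. For $n\le2$, both varieties can be chosen projective.
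\item[] {\sc(sharp)} For every $n\ge3$ there is a $\cT$ for which the source in {\sc(toric)} cannot be chosen projective.
\end{itemize}
\end{theorem}

\noindent For $n=2$, Bottman--Oblomkov \cite{BO} constructed gluing charts with toric singularities on a complex analogue of $\ol{2\cM}_\bn$. Abouzaid--Bottman \cite[\S4.1]{AB} deduced that $\ol{2\cM}_\bn$ is a manifold with generalized corners and a closed ball. For $n\ge3$, the existence of a contractible Gromov compactification with cells indexed by $\cK(\cT)$ and with generalized corners is posed as an expectation in \cite[\S1.1]{BBP1}. Thm.~\ref{thm:main} confirms this. We do not treat the complex analogue that is also proposed there.

On the combinatorial side, \cite{BBP1} realizes $\cK(\cT)$ by the velocity fan. This fan has the integral structure that a smooth model requires, but Pilaud found that it is not projective for $W_{111}$. In \cite{BBP2}, Backman--Bottman--Poliakova announce that a barycentric modification, found by OpenAI's Astra model, is always projective; they report a Lean formalization and defer the written proof. The polytopality of the poset $\cK(\cT)$ is thus due to that work. The fan and support function in Prop.~\ref{prop:polytope} are close variants of theirs, and we include a proof of convexity. What {\sc(polytope)} adds is the map from the moduli space. The barycentric fan loses the integral structure, so it gives only a topological model. By {\sc(toric)}, a third fan has both properties for all 2-associahedra, and by {\sc(sharp)} this cannot be extended to higher depth compatibly with the forgetful map. We leave open whether it can be extended if compatibility is dropped.

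It is remarked in \cite{B2} that the author could not topologize $\ol{2\cM}_\bn$ by cross-ratios. We use ratios of distances, as Sinha \cite{S} does for configuration spaces, but record only those visible from a single subspace. Our gluing charts are modeled on those of \cite{BO}. The idea of trivializing a toric morphism by a moment map is due to Nakayama--Ogus \cite{NO}. For the associahedron, an explicit map from the moduli space to a polytope is given by the scattering equations \cite{ABHY}.

\subsection{An example of logarithmic coordinates}

Consider $\ol{2\cM}_{21}$. Put the lines at distance 1, with points at heights $y_1<y_2$ on the first and $y_3$ on the second. With $g=\log(y_2-y_1)$ and $a_i=\arsinh(y_3-y_i)$, the map
\[
L=(-g-a_1,\;g-a_2,\;a_1+a_2)
\]
is a diffeomorphism from the open stratum to a plane. There are eight boundary edges. Along one, points 1 and 2 collide. Along the others the lines collide, and the points separate into groups, which we list from bottom to top. On approaching an edge, $L$ escapes in the direction $\ell$:
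\[
\setlength\arraycolsep{3.5pt}
\begin{array}{c|cccccccc}
 & 12 & 12|3 & 1|2|3 & 1|23 & 1|3|2 & 13|2 & 3|1|2 & 3|12\\ \hline
\ell & (1,-1,0) & (-1,-1,2) & (-2,0,2) & (-2,1,1) & (-2,2,0) & (-1,2,-1) & (0,2,-2) & (1,1,-2)\\
\wt\ell & (-1,0) & (0,1) & (1,2) & (1,1) & (1,0) & (1,-1) & (1,-2) & (0,-1)
\end{array}
\]
The vectors $\ell$ are the outer normals of an octagon, onto which $L$ and the moment map carry $\ol{2\cM}_{21}$. They count the points below and above a given point. The vectors $\wt\ell$ count groups instead, and take account only of earlier points. Consecutive vectors $\wt\ell$ form lattice bases, which is what makes the second model smooth.

\section{Construction of $\ol\cM(\cT)$}

We define $\ol\cM(\cT)$ in \S\ref{ss:def}, describe its degenerations by a cone complex in \S\ref{ss:cones}, and build charts in \S\ref{ss:charts}.

First we fix toric conventions; see \cite{F} and \cite[\S3]{J}. For a lattice $N$ and a rational cone $\sigma\subset N_\bR$, let $X_\sigma$ be the space of monoid maps from $\{\chi\in N^*\mid\chi|_\sigma\le0\}$ to $([0,\infty),\cdot)$. Each such $\chi$ defines a function on $X_\sigma$, called a \textbf{monomial}. A fan $\Sigma$, whose cones may share a lineality space, gives a space $X_\Sigma=\bigsqcup_\sigma N_\bR/\spn\sigma$. This is the nonnegative part of a toric variety, and on its open orbit the monomials are $e^{\chi(w)}$. A \textbf{manifold with generalized corners} is locally modeled on the spaces $X_\sigma\times\bR^a$. A real function is smooth if it is locally a smooth function of monomials and Euclidean coordinates. Under all our smooth maps, a monomial pulls back locally to a monomial times a positive smooth function.

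\subsection{Definition of $\ol\cM(\cT)$, and bracketings}\label{ss:def}

Let $V_k$ be the set of vertices of depth $k$, and let $p'$ denote the parent of $p$. Order $V=V_1\sqcup\dots\sqcup V_n$ first by depth and then from left to right. Let $V^*$ be $V$ minus the first vertex of each $V_k$. A \textbf{pair} consists of two distinct vertices of the same depth. It is \textbf{seen from $p$} if it contains $p$ or an ancestor of $p$. Two pairs are \textbf{linked} if they are seen from a common vertex.

\begin{definition}
Let $\cC$ be the set of $x\in\bR^V$ that vanish off $V^*$ and satisfy $x_p<x_q$ for siblings $p<q$. Set $\cM(\cT)=\cC/\bR_{>0}$. For $p\in V_k$ define $z_p=(z_{p'},x_p)\in\bR^k$; the subspace labeled by $p$ is $\{z_p\}\times\bR^{n-k}$. Put $d_{pq}=|z_p-z_q|$ and $\theta_{pq}=(x_p-x_q)/d_{pq}$. We define $\ol\cM(\cT)$ to be the closure of the image of
\[
\iota=\bigl((\theta_e)_{e\text{ a pair}},\;(d_e/d_f)_{e,f\text{ linked}}\bigr)\colon\cM(\cT)\to\prod[-1,1]\times\prod[0,\infty].
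\]
If $V^*$ is empty, $\ol\cM(\cT)$ is a point.\defend
\end{definition}

This space is compact and metrizable. If $\cT'$ is the subtree on an initial segment of $V$, for instance $\pi\cT$, coordinate projection gives a continuous \textbf{forgetful map} $\ol\cM(\cT)\to\ol\cM(\cT')$.

A \textbf{$k$-bracket} is a subtree $A$ of depth $k$, containing the root, in which the children of each vertex are consecutive in $\cT$. Its \textbf{tips} are its vertices of depth $k$, and we say that it lies \textbf{over} the bracket $\pi A$. A bracket that is a path is a \textbf{singleton}. We use the $n$-bracketings of \cite{BBP1} in the following form.

\begin{definition}
A \textbf{bracketing} $\sB$ consists of sets $\sB^k$ of $k$-brackets, $0\le k\le n$, and a partial order $\prec$, subject to the following conditions for $k\ge1$.
\begin{itemize}
\item[] {\sc(projection)} $\sB^k$ contains the singletons and the maximal $k$-bracket, and $\pi\sB^k\subset\sB^{k-1}$.
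\item[] {\sc(nesting)} Members with a common tip are nested.
\item[] {\sc(partition)} If $p'$ is a tip of $\Lambda\in\sB^{k-1}$, then $p$ is a tip of some member over $\Lambda$. If a member $A$ properly contains a member over $\pi A$, then each tip of $A$ is a tip of such a member.
\item[] {\sc(order)} Distinct members are comparable exactly when they lie over the same bracket and have no common tip. On the singletons of siblings, $\prec$ is the plane order. If $A\prec B$, and members $A_1\subset A$, $B_1\subset B$ of the same depth as $A$ have $\pi A_1=\pi B_1$, then $A_1\prec B_1$.
\end{itemize}
The poset $\cK(\cT)$ consists of the bracketings, with $\sA\le\sB$ if $\sA\subset\sB$ and the orders agree. The poset $W_\bn$ is $\cK(\cT_\bn)$ with its order reversed \cite[\S3]{B1}.\defend
\end{definition}

A non-singleton member $A\in\sB^k$ is a \textbf{screen}. Its \textbf{children} are the maximal members of $\sB^k$ that it properly contains, and their tips partition the tips of $A$. We write $B^+=A$ for a child $B$. We write $A_{pq}$ for the smallest member having both $p$ and $q$ as tips.

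\begin{lemma}\label{lem:free}
A screen $A$ is either \textbf{free}, meaning that it has at least two children and all lie over $\pi A$, or \textbf{tied}, meaning that each child lies over a child of $\pi A$. The smallest member with a given tip over a given $\Lambda$ is tied or a singleton.
\end{lemma}

\begin{proof}
If one child lies over $\pi A$, then all do by {\sc(partition)}, and a single child would equal $A$. Otherwise, for a child $B$, the bracket $\pi B$ is contained in a child $\Lambda$ of $\pi A$. Some member over $\Lambda$ shares a tip with $B$. It is properly contained in $A$, hence contained in $B$, so $\pi B=\Lambda$. The last claim holds because a free screen is never smallest.
\end{proof}

\subsection{The cone complex of scale data}\label{ss:cones}

Let $F$ be the set of free screens of $\sB$. Given $h\in\bR^F$, define the \textbf{height} of a tied screen by $h_A=h_{\pi A}$. Singletons have height $-\infty$, and $h_{A^+}=+\infty$ if $A$ is maximal. Set
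\[
\sigma_\sB=\{h\in\bR^F\mid h_B\le h_A\text{ whenever $B$ is a child of $A$}\}.
\]
Lemma~\ref{lem:free} has three consequences.
\begin{itemize}
\item[(H1)] The interior of $\sigma_\sB$ is nonempty, and maps onto the interior of $\sigma_{\pi\sB}$. Indeed, given the heights in lower depth, we may give the free screens over $\Lambda$ any heights in $(h_\Lambda,h_{\Lambda^+})$ that increase with inclusion.
\item[(H2)] On $\sigma_\sB$ we have $h_{\pi A}\le h_A$, strictly in the interior if $A$ is free. The lineality space of $\sigma_\sB$ is $\bR\one$, because consecutive depths that have screens are joined by a tied screen.
\item[(H3)] If $A$ and $B$ each have $p$ or an ancestor of $p$ as a tip, then one of $h_A\le h_B$, $h_B\le h_A$ holds on all of $\sigma_\sB$. Indeed, each has the same height as a member with tip $p$.
\end{itemize}

\begin{definition}
A \textbf{scale datum} $\eta$ assigns to each pair a real number $h_{pq}=h_{qp}$ and a sign $s_{pq}=-s_{qp}\in\{0,\pm1\}$. With $h_{pp}=-\infty$, we require the following.
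\begin{itemize}
\item For each $t\in\bR$, the relation $h_{pq}\le t$ is an equivalence relation $\sim_t$, and $p\sim_tq$ implies $p'\sim_tq'$. The classes thus form a rooted tree $\cT_t$.
\item We have $s_{pq}=0$ exactly when $h_{pq}=h_{p'q'}$, and $s_{pq}=1$ for siblings $p>q$.
\item Each set of siblings in $\cT_t$ has a total order in which $[p]$ is above $[q]\ne[p]$ exactly when $s_{pq}=1$.\defend
\end{itemize}
\end{definition}

One should think of $h_{pq}$ as $\log d_{pq}$, and of $\cT_t$ as the arrangement seen at resolution $e^t$. Let $A(p,t)$ be the subtree of all vertices that are $\sim_t$-equivalent to $p$ or to one of its ancestors. It is a bracket, since a sibling lying between two equivalent siblings cannot be both above and below their class. We say that it is \textbf{present at time $t$}.

A point $h\in\sigma_\sB$ defines numbers $h_{pq}=h_{A_{pq}}$. If $h_{p'q'}<h_{pq}$, the children of $A_{pq}$ containing $p$ and $q$ lie over the same bracket, and we let $s_{pq}=\pm1$ record their order. Otherwise we set $s_{pq}=0$. The next lemma is a form of the theory of metric $n$-bracketings in \cite{BBP1}.

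\begin{lemma}\label{lem:cones}
This construction identifies the set of scale data with the disjoint union of the interiors of the cones $\sigma_\sB$. It identifies the faces of $\sigma_\sB$ with the cones $\sigma_\sA$ for $\sA\le\sB$.
\end{lemma}

\begin{proof}
\step{1}{Each scale datum comes from an interior point of some $\sigma_\sB$.}
Let $\sB$ consist of all $A(p,t)$. These increase with $t$, and $\pi A(p,t)=A(p',t)$. This gives {\sc(projection)}, {\sc(nesting)} and the first half of {\sc(partition)}. If $A(q,t)\subsetneq A$ lies over $\pi A$, the brackets $A(p,t)$ for tips $p$ of $A$ give the second half. For two members over the same bracket with no common tip, the sign between their tips is constant, as one sees at the later of two times at which they are present. This defines $\prec$. Transitivity is seen at the earliest of three such times, and {\sc(order)} follows. Each member $A$ is present on an interval $[h_A,h_{A^+})$, and these heights give the required point.

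\step{2}{Each $h\in\sigma_\sB$ defines a scale datum, whose bracketing is $\{A\mid h_A<h_{A^+}\}\le\sB$.}
Let $D(p,t)$ be the largest member with tip $p$ and height at most $t$. Its tips form the $\sim_t$-class of $p$. By (H2), $\pi D(p,t)\subset D(p',t)$. Equality holds because the smallest member with tip $p$ over $D(p',t)$ has height at most $t$. Hence $D(p,t)=A(p,t)$, and the axioms on signs follow from {\sc(order)}. In particular, interior points have bracketing $\sB$, and the bracketing of $h$ determines, and is determined by, the open face containing $h$.

\step{3}{If $\sA\le\sB$, then $\sigma_\sA\subset\sigma_\sB$.}
Let $h\in\sigma_\sA$. For $A\in\sB^k$ put $h_A=h_{\bar A}$, where $\bar A$ is the smallest member of $\sA^k$ containing $A$. This reproduces the $h_{pq}$ and the signs, and it remains to check $h_A=h_{\pi A}$ for tied $A$. Let $p$ be a tip of $A$, and let $D$ be the smallest member of $\sA$ with tip $p$ over $\ol{\pi A}$. Since $A$ is tied, $D\subsetneq A$ is impossible. So $D\supset A$, which forces $D=\bar A$. Lemma~\ref{lem:free} gives $h_D=h_{\ol{\pi A}}$.
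\end{proof}

\subsection{Gluing charts and Gromov convergence}\label{ss:charts}

Fix $\sB$. Let $b(A)$ be the first tip of $A$, and list the children of a screen in the order of their first tips. For a child $B$ of $A$ put $y_B=x_{b(B)}-x_{b(A)}$. Each $v\in V^*$ is the first tip of exactly one non-first child $B_v$ of a screen $A_v$, and we write $y_v=y_{B_v}$. The change of variables $x\mapsto y$ on $\bR^{V^*}$ is unitriangular. Define
\[
\cC_\sB=\{y\in\bR^{V^*}\mid y_B<y_C\text{ whenever }B\prec C\text{ are children of the same screen}\}.
\]
For free $A$, let $v(A)$ be the first tip of its second child, and put $\rho_A=|y_{v(A)}|$. For tied $A$ put $\rho_A=\rho_{\pi A}$. With $\xi_B=y_B/\rho_{B^+}$, we obtain a decomposition $\cC_\sB=\Xi_\sB\times\bR_{>0}^F$ with coordinates $(\xi,\rho)$. Here $\Xi_\sB$ is a nonempty open convex subset of an affine space of dimension $|V^*|-|F|$. Give a child $B$ the position $\zeta_B=(0,\xi_B)$ if $B^+$ is free, and $\zeta_B=(\zeta_{\pi B},\xi_B)$ if $B^+$ is tied. By induction on depth, distinct children of a screen have distinct positions.

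Let $U_\sB=X_{\sigma_\sB}$, for the lattice $\bZ^F$. Its open orbit is $\bR^F_{>0}/\bR_{>0}$, and its closed orbit is a point $o$. Its monomials are the products of the ratios $\rho_B/\rho_{B^+}$, by Farkas' lemma and the total unimodularity of incidence matrices of directed graphs. We write $(\xi,u)$ for a point of $\Xi_\sB\times U_\sB$. A function near $\Xi_\sB\times\{o\}$ is \textbf{analytic} if it is locally a real-analytic function of $\xi$ and the monomials. A \textbf{unit} is a positive analytic function.

Let $p,q$ be tips of children $B,C$ of $A$. Since $x_p$ is the sum of the $y_D$ over the non-maximal members $D$ with tip $p$, induction on depth and (H2) give
\begin{equation}\label{eq:glue}
(z_p-z_q)/\rho_A=\zeta_B-\zeta_C+(\text{a polynomial in $\xi$ and the monomials that vanishes at }o).
\end{equation}

\begin{proposition}\label{prop:charts}
The map $(\xi,\rho)\mapsto\iota(x)$ extends to a homeomorphism $g_\sB$ from a neighborhood of $\Xi_\sB\times\{o\}$ onto an open subset of $\ol\cM(\cT)$. The sets $\ol\cM_\sB=g_\sB(\Xi_\sB\times\{o\})$ partition $\ol\cM(\cT)$, and $g_\sB(\xi,u)\in\ol\cM_\sA$ when $u$ lies in the orbit of the face $\sigma_\sA$. These charts make $\ol\cM(\cT)$ a manifold with generalized corners, and the forgetful maps are smooth.
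\end{proposition}

\begin{proof}
\step{1}{The map extends continuously.}
By \eqref{eq:glue}, near $\Xi_\sB\times\{o\}$ siblings are correctly ordered, $d_e/\rho_{A_e}$ is a unit, and $\theta_e$ is analytic. By (H3), for linked $e,f$ one of $d_e/d_f$ and $d_f/d_e$ is a monomial times a unit.

\step{2}{The extension is an open embedding near $\Xi_\sB\times\{o\}$.}
Let $p$ be a tip of a screen $A$. Let $D$ be the first free screen among $A,\pi A,\pi^2A,\dots$, and let $a$ be the tip of $D$ that is $p$ or an ancestor of $p$. One vertex $c$ of the pair $f=(v(D),b(D))$ lies in a different child of $D$ from $a$. The pair $(a,c)$ is seen from $p$, and
\[
\rho_A=d_{ac}\cdot|\theta_f|\cdot(d_f/d_{ac}).
\]
The last two factors come from coordinates of $\iota$ that are finite and nonzero on $\ol\cM_\sB$. Taking $p=b(B)$, we can therefore write $\xi_B$ and $\rho_B/\rho_{B^+}$ as products of coordinates of $\iota$ that are finite on $\ol\cM_\sB$ and inverses of such coordinates that are nonzero there. These formulas define a continuous map from a neighborhood of $\ol\cM_\sB$ to $\Xi_\sB\times U_\sB$. It is inverse to $g_\sB$ on dense subsets, hence wherever the compositions are defined.

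\step{3}{The sets $\ol\cM_\sB$ cover.}
Take a sequence in $\cC$. Pass to a subsequence along which all ratios $d_e/d_f$, linked or not, converge in $[0,\infty]$, and each $x_p-x_q$ has constant sign. Choose numbers $h_e$ such that $h_e<h_f$ exactly when $d_e/d_f\to0$. If $h_{p'q'}<h_{pq}$, then $|x_p-x_q|/d_{pq}\to1$, and we put $s_{pq}=\sgn(x_p-x_q)$. Otherwise put $s_{pq}=0$. By the triangle inequality this is a scale datum; let $\sB$ be its bracketing. Then $\rho_A$ is comparable to $d_e$ whenever $h_e=h_A$. Hence $\rho_B/\rho_{B^+}\to0$, the $\xi_B$ are bounded, and $\xi_C-\xi_B$ has a positive lower bound for children $B\prec C$ of a screen. A subsequence therefore converges to a point of $\Xi_\sB\times\{o\}$.

\step{4}{We prove the remaining claims.}
Let $u$ lie in the orbit of $\sigma_\sA$, and let $(h,s)$ be interior to $\sigma_\sA$. By Step 1, at $g_\sB(\xi,u)$ a linked ratio $d_e/d_f$ vanishes exactly when $h_e<h_f$. After shrinking the chart, $\theta_{pq}=s_{pq}$ there whenever $s_{pq}\ne0$. This information determines $\sA$, since the brackets $A(p,t)$ depend only on the order of the $h_e$ with $e$ seen from $p$. This proves the claims about strata. Finally, substituting the formulas of Step 1 into those of Step 2 shows that transition maps and forgetful maps are smooth.
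\end{proof}

For the minimal bracketing we have $\cC_\sB=\cC$, so $\cM(\cT)$ is the open stratum. A sequence in $\cM(\cT)$ converges to $g_\sB(\xi,o)$ exactly when each $\rho_B/\rho_{B^+}$ tends to zero and, after recentering and magnifying by $1/\rho_A$, the tips of each screen $A$ converge to the positions $\zeta_B$. This is the Gromov convergence described in \cite[\S1.1]{BBP1}.

\begin{proposition}\label{prop:witch}
There is a stratified homeomorphism $\ol{2\cM}_\bn\cong\ol\cM(\cT_\bn)$ that commutes with the forgetful maps.
\end{proposition}

\begin{proof}
By \cite[\S3.3]{B1}, stable tree-pairs correspond to bracketings of $\cT_\bn$. Interior vertices of the seam tree are the screens of depth one. Component vertices are the screens of depth two, and are free or tied according as they carry one seam or several. A stable witch curve assigns positions to the children of each screen, up to a translation for each screen and a dilation for each free screen. Its normal form is a point of $\Xi_\sB$. We obtain a stratified bijection $\Phi$, which commutes with the forgetful maps.

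Suppose that smooth curves $c^\nu$ Gromov-converge to $c$, and let $a_A^\nu$ be the dilation factor of the reparametrization at the screen $A$. We use the properties of Gromov convergence in \cite[\S2.1]{B2}. By {\sc(restriction)}, $a_A^\nu=a^\nu_{\pi A}$ for tied $A$. By {\sc(rescaling')}, $a_B^\nu/a_{B^+}^\nu\to0$. By {\sc(special point')}, each $y^\nu_B/a^\nu_{B^+}$ converges to the corresponding difference of positions in $c$. Hence $\Phi(c^\nu)\to\Phi(c)$.

Now $\ol{2\cM}_\bn$ is compact and metrizable, and its convergent sequences are the Gromov-convergent ones \cite{B2}. So, conversely, $\Phi(c^\nu)\to\Phi(c)$ implies $c^\nu\to c$ for smooth $c^\nu$, and smooth curves are dense. A diagonal argument shows that $\Phi$ is continuous, and hence a homeomorphism.
\end{proof}

\section{Toric models of $\ol\cM(\cT)$}

In \S\ref{ss:log} we give a criterion for a coordinate system on $\cC$ to identify $\ol\cM(\cT)$ with a space $X_\Sigma$. We apply it in \S\ref{ss:polytope} and \S\ref{ss:smooth}, and prove the obstruction in \S\ref{ss:sharp}.

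\subsection{Logarithmic coordinates}\label{ss:log}

\begin{definition}
A \textbf{logarithmic coordinate system} consists of a lattice $N$, a real-analytic map $L\colon\cC\to N_\bR$, and a map $\ell$ from scale data to $N_\bR$, such that the following hold for every $\sB$.
\begin{itemize}
\item[] {\sc(expansion)} On $\sigma_\sB$, the map $\ell$ agrees with an integral linear map $\ell_\sB\colon\bR^F\to N_\bR$. Near $\Xi_\sB\times\{o\}$ we have $L=\ell_\sB(\log\rho)+R(\xi,u)$ with $R$ analytic.
\item[] {\sc(leading term)} The map $L_\sB=\ell_\sB(\log\rho)+R(\xi,o)$ is a diffeomorphism $\cC_\sB\to N_\bR$.
\end{itemize}
The system is \textbf{unimodular} if each $\ell_\sB(\bZ^F)$ is a direct summand of $N$.\defend
\end{definition}

\begin{proposition}\label{prop:log}
For such a system, $\ell$ is a bijection, and the cones $\ell(\sigma_\sB)$ form a complete fan $\Sigma$ with face poset $\cK(\cT)$. The map $L$ induces a homeomorphism $\ol\cM(\cT)\to X_\Sigma$ that sends each stratum by a real-analytic diffeomorphism onto an orbit. If the system is unimodular, this homeomorphism is a diffeomorphism.
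\end{proposition}

\begin{proof}
By {\sc(leading term)}, $\ell_\sB$ is injective, and $R(\cdot,o)$ induces a diffeomorphism
\begin{equation}\label{eq:stratum}
\Xi_\sB\to N_\bR/\ell_\sB(\bR^F).
\end{equation}
Taking $\sB$ minimal shows that $L$ is a diffeomorphism.

\step{1}{The map $\ell$ is bijective.}
Let $w=\ell(\eta)$, where $\eta$ is the interior point $h$ of $\sigma_\sB$. Substituting $\log\rho=th+c$ turns the equation $L=tw$ into $\ell_\sB(c)+R(\xi,u)=0$. As $t\to\infty$, its left side converges to $L_\sB(\xi,e^c)$ in $C^1$ on compact sets. The latter has a nondegenerate zero, so for large $t$ there are solutions $(\xi,c)$ near that zero. Along $L^{-1}(tw)$ we therefore have $t^{-1}\log d_{pq}\to h_{pq}$, and $x_p-x_q$ eventually has the sign $s_{pq}$ if this is nonzero. So $w$ determines $\eta$.

Given any $w$, a subsequence of $L^{-1}(\nu w)$, $\nu=1,2,\dots$, converges to a point of some $\ol\cM_\sB$. Eventually $\log\rho\in\sigma_\sB$, so $\nu w$ stays at bounded distance from the closed cone $\ell(\sigma_\sB)$. Thus $w$ lies in this cone. Lemma~\ref{lem:cones} now shows that the cones form a complete fan.

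\step{2}{We extend $L$.}
A monomial $\chi$ for the cone $\ell(\sigma_\sB)$ pulls back to $\rho^{\chi\circ\ell_\sB}e^{\chi(R)}$, which is a monomial times a unit. So $L$ extends smoothly, and on $\ol\cM_\sB$ the extension is \eqref{eq:stratum}. It is a continuous bijection between compact Hausdorff spaces.

In the unimodular case, split $N=N'\oplus\bZ^F$ and $R=(R',R'')$. In coordinates $u_i$ given by generating monomials $\chi_i$, our map is $(\xi,(u_i))\mapsto(R',(e^{\chi_i(R'')}u_i))$. This formula extends locally to the ambient Euclidean space, where its derivative at $u=0$ is invertible by \eqref{eq:stratum}. The local inverse again multiplies each $u_i$ by a unit, so it is smooth.
\end{proof}

Both of our systems are built from the functions
\[
\lambda_{pq}=\arsinh\frac{x_p-x_q}{d_{p'q'}}\quad(p'\ne q'),\qquad
\lambda_{pq}=\sgn(x_p-x_q)\log|x_p-x_q|\quad(p'=q').
\]
For a step function $\varphi$, write $\int^*\varphi\,dt=\sum_tt\,(\varphi(t^-)-\varphi(t^+))$. This is the usual integral when $\varphi$ has compact support.

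\begin{lemma}\label{lem:lambda}
The function $\lambda_{pq}$ satisfies {\sc(expansion)}, with linear part $\int^*s_{pq}1_{[h_{p'q'},h_{pq})}\,dt$. Let $B,C$ be the children of $A_{pq}$ containing $p,q$. Up to adding a function of the variables $y$ of lower depth, the leading term of $\lambda_{pq}$ is $\phi_{BC}(y_B-y_C)$, where
\[
\phi_{BC}(y)=\sgn(y)\log|y|\quad\text{if }\pi B=\pi C,\qquad
\phi_{BC}(y)=\arsinh(y/\delta_{BC})\quad\text{otherwise}.
\]
Here $\delta_{BC}>0$ depends only on the variables of lower depth.
\end{lemma}

\begin{proof}
Let $A=A_{pq}$. If $\pi B\ne\pi C$, then $A$ is tied and $A_{p'q'}=\pi A$. By \eqref{eq:glue}, $\lambda_{pq}$ is then analytic, and $\delta_{BC}=\rho_A|\zeta_{\pi B}-\zeta_{\pi C}|$. If $\pi B=\pi C$, let $s$ be the sign of $y_B-y_C$. For $p'\ne q'$ we have
\begin{equation}\label{eq:arsinh}
\lambda_{pq}=s\log\bigl(d_{pq}+s(x_p-x_q)\bigr)-s\log d_{p'q'}.
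\end{equation}
The first argument is $\rho_A$ times a unit whose value at $o$ is $2|\xi_B-\xi_C|$, and the second is $\rho_{A_{p'q'}}$ times a unit. For $p'=q'$ the claim is immediate from \eqref{eq:glue}.
\end{proof}

A complete fan is \textbf{projective} if it is the outer normal fan of a lattice polytope. Equivalently, some function that is linear on its cones is strictly convex across every wall.

\begin{lemma}\label{lem:relative}
Let $\Sigma,\Sigma'$ be complete fans, with a linear surjection that sends the relative interior of each cone of $\Sigma$ into the relative interior of a cone of $\Sigma'$. Call a wall of $\Sigma$ \textbf{relative} if the latter cone is a chamber. If $\Sigma'$ is projective, and some $f$ that is linear on the cones of $\Sigma$ is strictly convex across all relative walls, then $\Sigma$ is projective.
\end{lemma}

\begin{proof}
Let $f'$ be the pullback of a strictly convex function for $\Sigma'$. It is convex and linear on cones. Since the surjection is open, $f'$ is not linear near an interior point of any non-relative wall. So $f+Cf'$ is strictly convex for large $C$.
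\end{proof}

Restriction of scale data to an initial segment has the property required in this lemma, because the restricted bracketing depends only on $\sB$.

We also need a list of the walls. The dimension of $\Xi_\sB$ is a sum over screens: a free screen contributes its number of children minus two, and a tied screen its number of children minus one. So $\sigma_\sB$ is a wall exactly when a single \textbf{exceptional} screen $A$ contributes 1 and the others contribute 0. There are three types:
\begin{itemize}
\item[(I)] $A$ is free, with children $B_1\prec B_2\prec B_3$.
\item[(II)] $A$ is tied, with children $B_1,B_2$ over different brackets.
\item[(III)] $A$ is tied, with children $B_1\prec B_2$ over the same bracket $\Lambda\subsetneq\pi A$.
\end{itemize}
Suppose that $A$ has depth $n$, and fix a scale datum interior to the wall. To \textbf{lower} or \textbf{raise} $(B,C)$ is to change $h_{pq}$ by $-\eps$ or $+\eps$ for all tips $p$ of $B$ and $q$ of $C$. Lowering two $\prec$-consecutive children merges their classes during $[h_A-\eps,h_A)$. Raising splits the class of $A$ into two consecutive classes during $[h_A,h_A+\eps)$; in type (II) these may be put in either order. For small $\eps>0$ these moves produce scale data in the adjacent chambers. We write $\Delta$ for the resulting change in a function, divided by $\eps$.

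\subsection{The polytope and the forgetful map}\label{ss:polytope}

Let $N\subset\bZ^V$ consist of the vectors whose sum over each $V_k$ vanishes. Define
\begin{equation}\label{eq:L}
L_p=\sum_{q\in V_k\setminus\{p\}}\lambda_{pq}\qquad(p\in V_k).
\end{equation}

\begin{proposition}\label{prop:polytope}
The map $L$ is a logarithmic coordinate system, and its fan $\Sigma$ is projective.
\end{proposition}

\begin{proof}
\step{1}{We verify the axioms.}
Lemma~\ref{lem:lambda} gives {\sc(expansion)}. Let $m_B$ be the number of tips of $B$. The depth-$k$ part of $N_\bR$ is the direct sum, over the screens $A$ of depth $k$, of the spaces $E_A$ of vectors that are supported on the tips of $A$, are constant on each child, and have sum zero. Fix the variables of lower depth. Up to a constant, the $E_A$-component of $L_\sB$ takes the value $\sum_{C\ne B}m_C\phi_{BC}(y_B-y_C)$ on the child $B$. After multiplication by $m_B$, this is the $y_B$-derivative of
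\[
\Psi=\sum_{\{B,C\}}m_Bm_C\Psi_{BC}(y_B-y_C),\qquad\Psi_{BC}'=\phi_{BC}.
\]
We regard $\Psi$ as a function on the convex cone of admissible positions of the children, modulo translation. Its Hessian is positive definite, so its gradient is an injective local diffeomorphism. Moreover $\Psi$ extends continuously to the closed cone and grows superlinearly, so $\Psi$ minus any linear function attains a minimum. This minimum is interior, since along a segment from a boundary point into the interior the initial derivative is $-\infty$. So the gradient is surjective. Thus $L_\sB$ is block triangular with diffeomorphisms on the diagonal, which gives {\sc(leading term)}.

\step{2}{The fan is projective.}
We induct on $n$, applying Lemma~\ref{lem:relative} to $\pi\cT$. The relative walls are those whose exceptional screen has depth $n$. Let $|B|$ denote the number of vertices of $B$, root included. Define
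\[
f=-\int^*\sum_B|\pi B|\,(m_B^3-m_B^2)\,dt,
\]
where $B$ runs over the $n$-brackets present at time $t$. Since $B$ is present on $[h_B,h_{B^+})$, this function is linear on each cone.

At a relative wall, write $m_i=m_{B_i}$ and $\gamma_{ij}=m_im_j(3m_i+3m_j-2)>0$. Let $e_{ij}\in N$ equal $-m_j$ on the tips of $B_i$, equal $m_i$ on the tips of $B_j$, and vanish elsewhere. In type (II), the two ways of raising give $(\Delta\ell,\Delta f)=(\pm e_{12},|\pi A|\gamma_{12})$. In type (III), raising gives $(e_{12},|\pi A|\gamma_{12})$ and lowering gives $(-e_{12},-|\Lambda|\gamma_{12})$. In both cases the $\Delta\ell$ sum to zero and the $\Delta f$ have positive sum, which is strict convexity.

In type (I), lowering $(B_1,B_2)$ and lowering $(B_2,B_3)$ give
\[
\Delta_1=-(e_{12},|\pi A|\gamma_{12}),\qquad\Delta_2=-(e_{23},|\pi A|\gamma_{23}).
\]
Decreasing $h_A$ stays within the wall, and gives
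\[
\Delta_0=-\Bigl(e_{12}+e_{13}+e_{23},\;|\pi A|\bigl(3\textstyle\prod_{i<j}(m_i+m_j)-2\sum_{i<j}m_im_j\bigr)\Bigr).
\]
Strict convexity follows from the identity
\[
\frac{m_2+m_3}{m_2}\Delta_1+\frac{m_1+m_2}{m_2}\Delta_2-\Delta_0=\bigl(0,\;2|\pi A|\,m_1m_3\bigr).\qedhere
\]
\end{proof}

Let $P$ be a lattice polytope with normal fan $\Sigma$, and let $P_\sigma$ be its face dual to $\sigma$. The \textbf{moment map} is
\begin{equation}\label{eq:moment}
\mu(w)=\frac{\sum_\chi e^{\chi(w)}\chi}{\sum_\chi e^{\chi(w)}},\qquad\chi\text{ ranging over the vertices of }P.
\end{equation}
It extends continuously to $X_\Sigma$; on the orbit of $\sigma$ one sums over the vertices of $P_\sigma$. We use the following standard fact \cite[\S4.2]{F}.
\begin{itemize}
\item[($*$)] Given finitely many linear functionals $\chi$ on a vector space, and positive weights $c_\chi$, the map $w\mapsto\sum c_\chi e^{\chi(w)}\chi/\sum c_\chi e^{\chi(w)}$ is a real-analytic diffeomorphism from the quotient by the common kernel of their differences onto the relative interior of their convex hull.
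\end{itemize}
In particular $\mu\colon X_\Sigma\to P$ is a homeomorphism taking orbits diffeomorphically to open faces.

\begin{proposition}\label{prop:bundle}
Let $K$ be the depth-$n$ part of $N_\bR$, let $\pr\colon N_\bR^*\to K^*$ be restriction, and put $Q=\pr(P)$. The forgetful map and $\pr\circ\mu\circ L$ together define a homeomorphism $\ol\cM(\cT)\to\ol\cM(\pi\cT)\times Q$.
\end{proposition}

\begin{proof}
By \eqref{eq:L}, the forgetful map is the map $X_\Sigma\to X_{\Sigma'}$ induced by $N_\bR\to N_\bR/K$, where $\Sigma'$ is the fan of $\pi\cT$. By compactness, it suffices to show that $\pr\circ\mu$ is a bijection from each fiber to $Q$.

Fix a point in the orbit of $\sigma'\in\Sigma'$, and choose $w\in N_\bR$ over the relative interior of $\sigma'$. By (H1), the relative interior of each cone of $\Sigma$ maps onto that of a cone of $\Sigma'$. So the fiber consists of one $K$-orbit in $N_\bR/\spn\sigma$ for each $\sigma$ whose relative interior meets $w+K$. By ($*$), this $K$-orbit maps bijectively onto the relative interior of $\pr(P_\sigma)$. The faces $P_\sigma$ in question are those on which some $w+k$, $k\in K$, is maximized. They are exactly the preimages of the upper faces of the polytope $\{(\pr\chi,\chi(w))\mid\chi\in P\}\subset K^*\times\bR$. The relative interiors of these upper faces project to a partition of $Q$.
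\end{proof}

\subsection{The smooth toric model}\label{ss:smooth}

Now take the lattice $\bZ^{V^*}$. For $v\in V^*$ define
\begin{equation}\label{eq:tL}
\wt L_v=\sum_{q<v}\Bigl(\lambda_{vq}-\arsinh\frac{x_v-x_q}{\delta_{vq}}\Bigr),\qquad
\delta_{vq}^2=d_{v'q'}^2+\Bigl(\sum_{a<q}d_{qa}^{-2}\Bigr)^{-1}.
\end{equation}
Here $q$ and $a$ have the same depth as $v$, and the subtracted term is omitted if $q\notin V^*$. The function $\wt L_v$ involves only the vertices up to $v$, and each summand is increasing in $x_v$.

\begin{proposition}\label{prop:unimodular}
The map $\wt L$ is a unimodular logarithmic coordinate system. Its linear part is $\wt\ell_v=\int^*n_v(t)\,dt$. Here $n_v(t)$ counts the siblings of $[v]$ in $\cT_t$ that contain a vertex earlier than $v$, with sign $+$ if they are below $[v]$ and $-$ if they are above.
\end{proposition}

\begin{proof}
\step{1}{We verify {\sc(expansion)}.}
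The screen $A_q$ is the smallest one with tip $q$ and an earlier tip. By (H3), $\delta_{vq}$ is therefore $\rho_D$ times a unit, where $D$ is the higher of $A_q$ and $A_{v'q'}$. If $h_{vq}\le h_D$ on $\sigma_\sB$, the subtracted term is analytic. Otherwise the computation \eqref{eq:arsinh} shows that it is $s_{vq}\log(\rho_{A_{vq}}/\rho_D)$ plus an analytic function. So the summand for $q$ has linear part $\int^*s_{vq}1_{[h_{v'q'},h_{vq})}1_{t<h_{A_q}}\,dt$, where the last factor is omitted if $q\notin V^*$. That factor says that $q$ is the first vertex of its class, which gives the formula for $\wt\ell_v$.

\step{2}{We verify {\sc(leading term)}.}
For $h$ interior to $\sigma_\sB$, the leading term of any function $G$ satisfying {\sc(expansion)}, with linear part $g$, is $\lim_{t\to\infty}(G(\xi,e^{th}\rho)-tg(h))$. The substitution $\rho\mapsto e^{th}\rho$ rescales each $y_a$ separately. So the leading term of each summand of $\wt L_v$ depends only on the $y_a$ with $a\le v$, and is nondecreasing in $y_v$.

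Fix the $y_a$ with $a<v$. Then $y_v$ ranges over an open interval. Each finite endpoint is $y_C$ for an earlier child $C$ of $A_v$ with $\pi C=\pi B_v$. For $q=b(A_v)$, the subtracted term is absent or has leading term zero, because $A_q\supsetneq A_v$. By Lemma~\ref{lem:lambda}, this summand has positive derivative, and is unbounded at each infinite end of the interval. For $q=b(C)$, the leading term of $\lambda_{vq}$ diverges at $y_C$, while that of the subtracted term stays bounded, since $h_D\ge h_{vq}$. Hence the leading term of $\wt L_v$ maps the interval diffeomorphically onto $\bR$. The claim follows by triangularity.

\step{3}{The system is unimodular.}
Each $h_{pq}$ with $p,q\le v$ equals $h_A$ for a free screen $A$ with $v(A)\le v$. So $\wt\ell_v$ involves only these heights. Take $v=v(A)$, and choose $h$ with distinct values on $F$. At $t=h_A$, the only change in depth at most that of $v$ is that the children of $A$ merge. Of these, only the first contains a vertex earlier than $v$. So $n_v$ jumps by $\pm1$, and this is the coefficient of $h_A$ in $\wt\ell_v$ up to sign. The rows of $\wt\ell_\sB$ indexed by the $v(A)$ thus form a triangular integer matrix with diagonal entries $\pm1$.
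\end{proof}

\begin{proposition}\label{prop:projective}
If $n\le2$, the fan $\wt\Sigma$ of $\wt L$ is projective.
\end{proposition}

\begin{proof}
We induct on $|V|$. Let $v$ be the last vertex, and let $\cT'=\cT\setminus\{v\}$. If $v\notin V^*$, the two fans coincide. Otherwise, label the other vertices of depth $n$ in order by $1,2,\dots$. We apply Lemma~\ref{lem:relative} to the projection that forgets $\wt\ell_v$.

\step{1}{We assign two slopes to each bracket that $v$ can meet.}
Fix a scale datum on $\cT'$. Consider its $n$-brackets $B$ for which $v'$ is a tip of $\pi B$. If $b(B)<j<v$, then $j'$ is also a tip of $\pi B$. Indeed, this is trivial for $n=1$, and for $n=2$ the tips of $\pi B$ form an interval. This is the only use of the hypothesis $n\le2$.

Thus each such $j$ is a tip of $B$, or lies in a sibling class. In the first case put $\eps_j^\pm(B)=\pm1$. In the second, put $\eps^\pm_j(B)=1$ if that class is below $B$, and $-1$ if it is above. With $0<c<1/(2|\cT|)$, define
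\[
\kappa^\pm(B)=\sum_{b(B)<j<v}2^j\eps_j^\pm(B)\pm c|B|.
\]
We claim that:
\begin{itemize}
\item[(K1)] $\kappa^-(B)<\kappa^+(B)$.
\item[(K2)] If $B\subsetneq C$, then $\kappa^-(C)<\kappa^-(B)$ and $\kappa^+(B)<\kappa^+(C)$.
\item[(K3)] If $B\prec C$ are present at the same time, then $\kappa^+(B)<\kappa^-(C)$.
\end{itemize}
The first is clear. For the others, note that a nonempty sum of terms $\pm2^j$, with distinct $j\ge1$, has the sign of its top term and has absolute value at least 2.

In (K2), we have $\eps_j^+(B)\le\eps_j^+(C)$ for $j>b(B)$. The remaining terms of $\kappa^+(C)$, if any, have top term $+2^{b(B)}$. Also $|B|<|C|$. The argument for $\kappa^-$ is symmetric.

In (K3), we have $\eps_j^+(B)\le\eps_j^-(C)$ for $j>\max(b(B),b(C))$. If $b(C)>b(B)$, the remaining terms belong to $\kappa^+(B)$ and have top term $-2^{b(C)}$. Otherwise they belong to $\kappa^-(C)$ and have top term $+2^{b(B)}$. Either way they outweigh the terms involving $c$.

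\step{2}{We construct a function that is strictly convex across the relative walls.}
For a scale datum on $\cT$, put
\[
f=\int^*\Bigl(\sum_{B\text{ below }[v]}\kappa^+(B)-\sum_{B\text{ above }[v]}\kappa^-(B)\Bigr)dt,
\]
where $B$ runs over the brackets present at time $t$ whose classes are siblings of $[v]$. On each cone the coefficient attached to $B$ is constant, so $f$ is linear there.

A relative wall has $|V^*|-1$ free screens, and its image has dimension $|V^*|-1$. By Step 3 of Prop.~\ref{prop:unimodular}, every free screen $D$ therefore has $v(D)<v$. So $A_v$ is the exceptional screen $A$, and its child $B_v$ has $v$ as its only tip. Write $A'=A\setminus\{v\}$. In each row of the following table, the two moves fix the datum on $\cT'$, and have $\Delta\wt\ell_v=+1$ and $-1$ respectively.
\[
\begin{array}{l|l|l|l}
\text{wall}&\Delta\wt\ell_v=+1&\Delta\wt\ell_v=-1&\text{sum of the }\Delta f\\ \hline
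\text{(I), }B\prec C\prec B_v&\text{raise }(A',B_v)&\text{lower }(C,B_v)&\kappa^+(A')-\kappa^+(C)\\
\text{(I), }B\prec B_v\prec C&\text{lower }(C,B_v)&\text{lower }(B,B_v)&\kappa^-(C)-\kappa^+(B)\\
\text{(I), }B_v\prec B\prec C&\text{lower }(B,B_v)&\text{raise }(A',B_v)&\kappa^-(B)-\kappa^-(A')\\
\text{(II)}&\text{raise, $v$ above}&\text{raise, $v$ below}&\kappa^+(A')-\kappa^-(A')\\
\text{(III), }B\prec B_v&\text{raise }(B,B_v)&\text{lower }(B,B_v)&\kappa^+(A')-\kappa^+(B)\\
\text{(III), }B_v\prec B&\text{lower }(B,B_v)&\text{raise }(B,B_v)&\kappa^-(B)-\kappa^-(A')
\end{array}
\]
By (K1)--(K3), every entry of the last column is positive.
\end{proof}

\subsection{The obstruction in depth at least three}\label{ss:sharp}

We begin with a fact about polygons. The chords that it concerns are known in symplectic geometry as symmetric probes \cite{ABM}.

\begin{lemma}\label{lem:probes}
Let $Q$ be a convex polygon in a plane with a lattice. Let $e_i$, $i\in\bZ/6$, be interior points of six distinct sides, in cyclic order, with integral outer normals $\alpha_i$. Then there are no lattice vectors $w_i=-w_{i+3}$ such that $w_i$ is parallel to $e_i-e_{i+3}$ and $\langle w_i,\alpha_i\rangle=1$ for all $i$.
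\end{lemma}

\begin{proof}
Suppose that such vectors exist. Then $e_i-e_{i+3}=l_iw_i$ with $l_i>0$. The $e_i$ are the vertices of a convex hexagon. Its main diagonals cross pairwise, and $w_i$ is a positive combination of $w_{i-1}$ and $w_{i+1}$. By integrality, $\langle w_j,\alpha_i\rangle\ge1$ for at least one $j=i\pm1$. For each such $j$, draw an arrow $i\to j$.

For $j=i\pm1$, let $c$ be the intersection of the diagonals through $e_i$ and $e_j$. Write $e_i=c+a_{ij}w_i$ and $e_j=c+a_{ji}w_j$, with $a_{ij},a_{ji}>0$. Since $\langle e_j,\alpha_i\rangle<\langle e_i,\alpha_i\rangle$, an arrow $i\to j$ forces $a_{ji}<a_{ij}$. So no edge of the 6-cycle carries two arrows. As every vertex emits an arrow, all arrows point the same way, say $i\to i+1$. Then
\[
l_{i+1}=a_{i+1,i}+a_{i+4,i+3}<a_{i,i+1}+a_{i+3,i+4}=l_i
\]
for every $i\in\bZ/6$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:sharp}
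Let $n\ge3$, and let $\cT$ consist of three paths of length $n$ that meet only at the root. The map $\ol\cM(\cT)\to\ol\cM(\pi\cT)$ is not diffeomorphic to a toric map $X_\Sigma\to X_{\Sigma'}$ with $\Sigma$ projective.
\end{proposition}

\begin{proof}
Suppose that it is. We may take the cones to be pointed. Let $N\to N'$ be the map of lattices, and let $P$ be a polytope with normal fan $\Sigma$.

\step{1}{We recover the fans from the smooth structures.}
This is the functoriality of the monoidal complex; compare \cite{KM}. A diffeomorphism matches the strata $\ol\cM_\sB$ with the orbits, as both are the connected components of the corner strata. It also matches monomials with monomials, up to positive smooth factors. So near $\ol\cM_\sB$, the map to the open orbit $N_\bR$ is $\ell_\sB(\log\rho)$ plus a smooth function. Here $\ell_\sB$ is linear, carries $\sigma_\sB/\bR\one$ isomorphically to a cone of $\Sigma$, and carries $\bZ^F/\bZ\one$ onto the lattice points in the span of that cone. The $\ell_\sB$ record growth rates along the paths $\log\rho=th+O(1)$. They therefore agree on common faces, and they intertwine restriction to $\pi\cT$ with $N\to N'$. From now on we identify scale data, modulo adding a constant to $h$, with points of $N_\bR$.

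The kernel $K$ of $N_\bR\to N'_\bR$ is a plane. It consists of the data with $h=0$ in all depths below $n$. Label the paths $1,2,3$, and let $h_{ij}$ refer to their endpoints. The rays of $\Sigma$ in $K$ correspond to the twelve ordered partitions of $\{1,2,3\}$ with at least two blocks. Those with three blocks alternate with those with two blocks, which occur in the cyclic order
\[
12|3,\quad1|23,\quad13|2,\quad3|12,\quad23|1,\quad2|13.
\]
For $\{i,j,k\}=\{1,2,3\}$, let $\alpha_k^+$ and $\alpha_k^-$ be the generators of the rays $ij|k$ and $k|ij$, given by $h_{ij}=0$ and $h_{ik}=h_{jk}=1$. They are three places apart in this list. All twelve rays are outer normals of sides of the polygon $Q=\pr(P)\subset K^*$.

\step{2}{For each $k$ we construct a chord of $Q$.}
For $c>0$, define a datum on $\pi\cT$ as follows. In depths at most $n-2$, all $h$ equal $-c$. In depth $n-1$, the paths $i,j$ have $h=-c$, the other two pairs have $h=0$, and $k$ lies above $i$ and $j$. This is possible for every $k$ because $n\ge3$. Consider the extensions to $\cT$ with
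\[
-c\le h_{ij}\le0\le h_{ik}=h_{jk},
\]
with a fixed order of the endpoints $i,j$, and with the endpoint $k$ above or below them. As $c$ varies, their closures form two three-dimensional cones $\tau^\pm$ of $\Sigma$. In the coordinates $(c,h_{ij},h_{ik})$, the cone $\tau^\pm$ is generated by the lattice basis $\beta=(1,-1,0)$, $\beta'=(1,0,0)$, $\alpha_k^\pm=(0,0,1)$.

Hence $\beta'-\beta$ and $\alpha_k^\pm$ form a basis of $K\cap N$, for either sign. The cones $\tau^\pm$ lie in $K+\bR\beta$, on opposite sides of their common face. So there is a lattice vector $w\in K^*$ with $\langle w,\beta'-\beta\rangle=0$ and $\langle w,\alpha_k^\pm\rangle=\pm1$.

Choose $\chi^\pm$ in the relative interior of the face $P_{\tau^\pm}$. Both points maximize $\beta$ and $\beta'$ on $P$, so $\pr\chi^+-\pr\chi^-$ is parallel to $w$. The functionals that $\chi^\pm$ maximizes are exactly those in $\tau^\pm$, and $\tau^\pm\cap K=\bR_{\ge0}\alpha_k^\pm$. So $\pr\chi^\pm$ is an interior point of the side of $Q$ with normal $\alpha_k^\pm$. The three chords so obtained contradict Lemma~\ref{lem:probes}.
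\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
The opening assertions are Props.~\ref{prop:charts} and \ref{prop:witch}. By Props.~\ref{prop:log} and \ref{prop:polytope} and by ($*$), the map $\mu\circ L$ extends to the homeomorphism in {\sc(polytope)}. Prop.~\ref{prop:bundle} is {\sc(bundle)}.

By Props.~\ref{prop:log} and \ref{prop:unimodular}, $\wt L$ induces a diffeomorphism $\ol\cM(\cT)\to X_{\wt\Sigma}$, and likewise for $\pi\cT$. By \eqref{eq:tL}, these diffeomorphisms turn the forgetful map into the toric map induced by a coordinate projection. Together with Prop.~\ref{prop:projective}, this proves {\sc(toric)}. Finally, {\sc(sharp)} is Prop.~\ref{prop:sharp}.
\end{proof}

\end{document}
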